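\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathfrak M}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathbb A}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fo}{\mathfrak o}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Framed sheaves on cyclic ALE surfaces]{A product formula for the Poincar\'e polynomials of moduli spaces of framed sheaves on cyclic ALE surfaces}
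\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider framed torsion-free sheaves, of any rank and any holonomy at infinity, on an arbitrary surface asymptotic to a cyclic quotient $\C^2/\Gamma$. Resolutions and smoothings of $\C^2/\Gamma$ are both allowed, and no torus action is assumed. We write the generating function of the virtual Poincar\'e polynomials of the moduli spaces as an explicit infinite product of trigonometric $R$-matrices, applied to a product of theta functions. The formula gives the Betti numbers of all the moduli spaces if and only if the minimal model of the surface has the same second Betti number as the minimal resolution of $\C^2/\Gamma$. For stacky Hirzebruch surfaces we obtain a factorization, for every $p$ and every rank, of the series studied by Bruzzo, Poghossian and Tanzini.
\end{abstract}
\maketitle

\section{Introduction}

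Bruzzo, Poghossian and Tanzini \cite{BPT} expressed the Poincar\'e polynomials of the moduli spaces of framed sheaves on a Hirzebruch surface $\mathbb F_p$ as sums over torus fixed points. They treated fractional first Chern classes heuristically, by means of a stacky compactification of the total space of $\cO_{\PP^1}(-p)$. They also suggested \cite[\S5.4]{BPT} that the generating function should factorize for all $p$, as it does for $p=1$ \cite{NY} and, in rank two, for $p=2$ \cite{Sa}.

The total space of $\cO_{\PP^1}(-p)$ resolves the singularity $\frac1p(1,1)$. Here we replace it by any smooth surface $X$ which looks at infinity like a cyclic quotient $\frac1p(1,e)$. This covers all ALE K\"ahler surfaces with cyclic group at infinity, and all complements of smooth rational curves of positive self-intersection in smooth projective surfaces. We prove two results.

Theorem \ref{main} is a product formula for the virtual Poincar\'e polynomials, valid for all such $X$. Its factors are explicit matrices that depend only on $(p,e)$ and the rank. The surface enters only through its Picard lattice, with its canonical class and holonomy map.

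Theorem \ref{purity} determines exactly when the virtual polynomials are the true ones. This is the case for all resolutions of $\C^2/\Gamma$. It is also the case for every smooth rational framing curve of positive self-intersection, except a conic in $\PP^2$ blown up away from the conic. For every $X$ that fails the criterion, some moduli space of rank two has odd cohomology. For those surfaces we obtain the virtual polynomials but not the individual Betti numbers. Noncyclic groups are not treated.

The moduli spaces were constructed in \cite{BM,BS}; Pedrini's appendix to \cite{BS} deals with the stacky Hirzebruch surfaces. Other toric surfaces were studied by localization in \cite{Ab,BPSS}. For $\Gamma\subset SL_2$ one meets quiver varieties \cite{Na}, whose Betti numbers were computed as sums over partitions in \cite{Ha}.

Since we have no torus action, we count points over finite fields, one fibre of a ruling at a time, as was done for unframed sheaves in \cite{Yo,Mo}. The local count is a Gindikin--Karpelevich computation. The relevance of such computations to bundles on surfaces is known from \cite{Ka,BFK}, and the fact that rank one intertwining integrals are $R$-matrices is familiar from affine Schur--Weyl duality. The infinite product we find has the shape of the elliptic twistors of \cite{Fr,JKOS}, although we use no result on these.

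Section \ref{physics} gives some physical context. Section \ref{moduli} introduces the surfaces and the moduli spaces. The product formula is proved in Section \ref{poincare}, and the criterion in Section \ref{pure}. Section \ref{checks} discusses special cases.

\section{Physical motivations}\label{physics}

The Vafa--Witten partition function \cite{VW} of a four-manifold bounded by $S^3/\Gamma$ has one component for each flat connection on the boundary. It generates Euler characteristics, and for cyclic $\Gamma$ the $U(r)$ function is a product of $r$ abelian ones. Passing to Poincar\'e polynomials amounts to keeping track of the spin of the D4--D2--D0 bound states, and then the $r$ branes no longer decouple. Our formula says that their interaction is a product of two-body terms which depend only on the boundary. This interpretation plays no role in the proofs.

\section{Moduli of framed sheaves on ALE surfaces}\label{moduli}

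\subsection{ALE pairs}
Fix coprime integers $0\le e<p$, and let $\bar e$ be an inverse of $e$ modulo $p$. Let $\Gamma=\mu_p$ act on $\C^2$ so that the coordinates $x,y$ have weights $1,e$. An \emph{ALE pair} $(\cX,\cD)$ consists of a connected smooth proper Deligne--Mumford surface $\cX$ with projective coarse space, and a smooth divisor $\cD$, such that:
\begin{itemize}
\item $X=\cX\setminus\cD$ is a scheme;
\item $\cD$ and its normal bundle are identified with the line at infinity of $[\PP^2/\Gamma]$ and its normal bundle.
\end{itemize}
Every ALE K\"ahler surface with group $\Gamma$ has such a compactification \cite[\S2]{HRS}. If $D$ is a smooth rational curve with $D^2=p>0$ in a smooth projective surface, the $p$-th root stack along $D$ is an ALE pair with $e\equiv1$.

The curve $\cD$ is rational and has positive self-intersection, so the Albanese variety is trivial and $H^1(\cO_\cX)=0$. The canonical class $K$ satisfies $K\cdot\cD<0$, so $H^2(\cO_\cX)=0$.

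For $a\in\Z/p$ let $\cO_a$ be the line bundle on $\cD=[\PP^1/\Gamma]$ given by the trivial bundle with a generator of weight $a$. A class $c\in\Lambda:=\operatorname{Pic}X$ has a unique extension to $\cX$ of degree zero on $\cD$. This extension restricts to some $\cO_{w(c)}$, and we call $w(c)$ the \emph{holonomy} of $c$. We use the same extension to define $c\cdot c'$ and $K\cdot c$ in $\Q$. By the Hodge index theorem the form on $\Lambda\otimes\Q$ is negative definite. We put $b=b(X)=\operatorname{rk}\Lambda$; this is the second Betti number of $X$.

A \emph{framed sheaf} of holonomy $w\in(\Z/p)^r$ is a torsion-free sheaf $\E$ on $\cX$, locally free along $\cD$, with an isomorphism $\E|_\cD\simeq\bigoplus_\alpha\cO_{w_\alpha}$. Its invariants are $c(\E)=\det\E\in\Lambda$ and $n(\E)=-\int\operatorname{ch}_2(\E)\in\Q$. The moduli space is denoted by $\M(w,c,n)$.

We need three periodic functions on $\Z$. Let $\delta(a)$ be $1$ if $p\mid a$ and $0$ otherwise. Writing $\{\cdot\}$ for the fractional part, put
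\[
\sigma(a)=\Big\{\frac ap\Big\}-\frac{1-\delta(a)}2,\qquad
h(a)=\frac1p\sum_{1\ne\zeta\in\mu_p}\frac{\zeta^a-1}{(1-\zeta)(1-\zeta^e)} .
\]
The function $\sigma$ is odd, and $\sigma(a)=\frac1p\sum_{\zeta\ne1}\zeta^a\big(\frac1{1-\zeta}-\frac12\big)$. This gives
\begin{equation}\label{hid}
h(a)-h(a+e)=\sigma(a)+\tfrac12\big(\delta(a)-\tfrac1p\big),\qquad
h(a)-h(-a)=\sigma(a)+\sigma(\bar ea).
\end{equation}

\subsection{A ruling}
Blow up the point $B\Gamma\subset\cD$ at the end of the $y$-axis. Call the resulting stack $\tilde\cX$, the exceptional curve $S$, and the strict transform of $\cD$ $F$.

The normal bundle of $F$ has degree zero and order $p$. Thus $H^1(\cO_F(iF))=0$ for all $i$, and $H^0(\cO_F(iF))\neq0$ exactly when $p\mid i$. Since $H^1(\cO_{\tilde\cX})=0$, it follows that $|pF|$ is a pencil without base points. We obtain
\[
f\colon\tilde\cX\to\PP^1,\qquad f^*\infty=pF,\qquad S\cdot pF=1 .
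\]
The map $f$ lifts to the $p$-th root stack of $\PP^1$ at $\infty$. Near $F$ the lift is representable and smooth with fibre $\PP^1$, so it is a $\PP^1$-bundle with section $S$.

Let $\cY=\tilde\cX\setminus F$ and let $v$ be a coordinate on the base $\A^1$. Then $X=\cY\setminus S$ and $S\cap\cY=[\Spec\C[x]/\Gamma]$, and we may assume $v=x^p$ on $S$. The only possible stacky point of $\cY$ is the point $o\in S$ where $x=0$. A local equation $y'$ of $S$ at $o$ has weight $-e$; for $[\PP^2/\Gamma]$ it is $1/y$.

We spread out these data, and the components of the singular fibres of $f$, over a finitely generated subring of $\C$ containing $1/p$ and $\mu_p$. In the rest of this section the ground field $k$ is $\C$ or a finite field over that ring. The group $\Lambda$ does not depend on $k$.

\subsection{Local models}
Let $\fp$ be a closed point of $\A^1_k$, with completed local ring $\fo$ and fraction field $\K$. A \emph{model} of a vector bundle $\cV$ on $\cY_\K=\PP^1_\K$ is a torsion-free sheaf on $\cY_\fo$, locally free along $S$, with an identification of its generic fibre with $\cV$.

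The restriction to $S$ of a model of $\cO^r$ is a lattice. For $\fp=0$ this means a $\Z/p$-graded $k[[x]]$-lattice in $k((x))^r$, where $x$ has weight $1$ and the basis vectors $\mathbf e_\alpha$ have weight $0$. Such a lattice is carried by an upper unitriangular matrix over $\K=k((x^p))$ to exactly one of the lattices
\[
V_d=\bigoplus_\alpha x^{d_\alpha}k[[x]]\,\mathbf e_\alpha,\qquad d\in\Z^r .
\]
We call $d$ its \emph{type}.

\begin{lemma}\label{glue}
Lift $w$ to $\Z^r$. Framed sheaves of holonomy $w$ correspond bijectively to collections $(\E_\fp)$ of models of $\cO^r$, almost all equal to $\cO^r$, whose lattices are $V_w$ for $\fp=0$ and $\fo^r$ for $\fp\neq0$.
\end{lemma}
\begin{proof}
Pull a framed sheaf back to $\tilde\cX$. The framing identifies its restriction to $S\cap\cY$ with $\bigoplus x^{w_\alpha}k[x]$. The sheaf is trivial on the fibre at infinity of the $\PP^1$-bundle above, so near $F$ it is the pullback of its restriction to $S$. It is therefore canonically trivialized on the generic fibre, and this gives the models.

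Conversely, the models glue to a sheaf on $\cY$, which we extend near $F$ as $\bigoplus\cO(w_\alpha F)$. The result is trivial on the cover $\PP^1$ of $S$, so it descends to a framed sheaf on $\cX$. The two constructions are inverse to each other.
\end{proof}

The standard flag of $\cO^r$ induces on a model a filtration with quotients $I_\alpha(Z_\alpha)$. Here $Z_\alpha$ is a divisor supported on the special fibre and $I_\alpha$ is an ideal of finite colength. We set
\[
c=\sum_\alpha[Z_\alpha]\in\Lambda,\qquad n=\sum_\alpha\big(\operatorname{colength}I_\alpha-\tfrac12Z_\alpha^2\big)\ge0,
\]
where lengths at $o$ are computed in $k[[x,y']]$ and divided by $p$. These invariants are preserved by upper triangular matrices over $\K$. Their sums over $\fp$ are the invariants of the framed sheaf, since $F^2=F\cdot Z_\alpha=0$.

\subsection{Structure of the moduli space}
For framed sheaves we write $\langle\E,\E'\rangle=\dim\Ext^1(\E,\E'(-\cD))$. For models of trivial bundles we write $\langle\E,\E'\rangle=\dim_k\Ext^1(\E,\E'(-S))$.

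\begin{prop}\label{RRprop}
For framed sheaves, $\Ext^i(\E,\E'(-\cD))=0$ if $i\ne1$. Moreover $\langle\E,\E'\rangle=\sum_\fp\langle\E_\fp,\E'_\fp\rangle$, and
\begin{equation}\label{RR}
\langle\E,\E'\rangle=rn'+r'n+c\cdot c'+\tfrac12K\cdot(rc'-r'c)+\sum_{\alpha,\beta}h(w'_\beta-w_\alpha).
\end{equation}
Formula \eqref{RR} also holds for models, with $w=w'=0$ if $\fp\neq0$. The space $\M(w,c,n)$ is a smooth quasi-projective scheme of pure dimension $\langle\E,\E\rangle$.
\end{prop}
\begin{proof}
The pullback of $\cD$ is $S+F$. The complex $Rf_*R\mathcal Hom(\E,\E'(-S-F))$ vanishes near $\infty$. So the global Ext groups are the direct sums of the local ones, which are torsion $\fo$-modules. The local Hom is also torsion-free, hence zero. The local $\Ext^2$ vanishes because the fibres are curves, $\mathcal Ext^1$ has finite support, and $\mathcal Ext^2=0$.

In the Riemann--Roch formula \cite{To}, the untwisted sector gives the first four terms of \eqref{RR} and a constant multiple of $rr'$. The twisted sectors lie in $\cD$ and contribute as they do on $[\PP^2/\Gamma]$. On that stack $\chi(\cO_a(-\cD))=0$, and the origin contributes $h(a)$ plus a constant. Together with $\chi(\cO_\cX(-\cD))=0$, this proves \eqref{RR}. For a model, move its lattice to standard form by a triangular matrix and complete it by $\cO^r$ at all other points.

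The last assertion is known over $\C$ \cite{BS}; we give an argument that also works in families. The moduli functor is an algebraic space locally of finite type \cite{Lie}, and it is smooth by the vanishing just proved. Take $w_\alpha\ge0$, and let $g(v)$ be the characteristic polynomial of $v$ acting on $\Ext^1_\cY(\E,\cO(-S))$. Its formation commutes with base change. After multiplication by $g$, the coordinate functionals $\E\to\cO_S$ lift uniquely to maps $\E\to\cO_\cY$. This embeds $\E$ in $\bigoplus\cO(w_\alpha F+f^*\{g=0\})$.

We thus get a monomorphism from $\M(w,c,n)$ to a quasi-projective relative Quot scheme \cite{OS} over the affine space of polynomials $g$. The conditions for a subsheaf to come from a framed sheaf are constructible, so $\M(w,c,n)$ is of finite type. By Zariski's main theorem it is quasi-projective.
\end{proof}

Since $\langle\E,\E\rangle\ge0$, only finitely many $c$ occur for given $w$ and $n$.

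\section{Poincar\'e polynomial}\label{poincare}

\subsection{The generating function}
The Poincar\'e polynomial and the virtual Poincar\'e polynomial of a complex variety $M$ are
\[
P_t(M)=\sum_i\dim H^i(M,\Q)\,t^i,\qquad
\tilde P_t(M)=\sum_{i,m}(-1)^{i+m}\dim\operatorname{Gr}^W_mH^i(M,\Q)\,t^m .
\]
They coincide if the cohomology is pure. Suppose that $M$ is smooth of pure dimension $d$, and that a spreading out of $M$ has $\mathcal P(|k|)$ points over every finite field $k$ of definition, for a polynomial $\mathcal P$. Then Katz's theorem \cite[Theorem 2.1.1]{HRV} and Poincar\'e duality give $t^{-d}\tilde P_t(M)=t^d\,\mathcal P(t^{-2})$.

So let $k$ be a finite field with $L$ elements, and put $t=L^{-1/2}$. We shall compute
\[
Z_r(w)=t^{-\sum_{\alpha<\beta}\{(w_\beta-w_\alpha)/p\}}\sum_\E t^{\langle\E,\E\rangle}q^{n(\E)}z^{c(\E)} .
\]
The sum runs over the framed sheaves of holonomy $w$ over $k$, and $z^c$ lies in the group ring of $\Lambda$. By Lemma \ref{glue} and Proposition \ref{RRprop},
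\begin{equation}\label{euler}
Z_r(w)=Z_{r,0}(w)\prod_{\fp\ne0}Z_{r,\fp},
\end{equation}
where the factors are the corresponding sums over models with the prescribed lattice. The power of $t$ in front is included in $Z_{r,0}$.

\subsection{The $R$-matrices}
Let $\one_\alpha$ be the standard basis of $\Z^r$. For $\alpha<\beta$ and $j\ge1$ we define an operator $R^{(j)}_{\alpha\beta}$ on functions $\varphi$ of $w\in(\Z/p)^r$. Put $\xi=(q^jt^{2\alpha-2\beta})^{1/p}$, and let $0\le\kappa<p$ be the residue of $w_\beta-w_\alpha-je$. Then
\begin{equation}\label{Rmat}
(R^{(j)}_{\alpha\beta}\varphi)(w)=t^{\frac1p-1}\cdot
\begin{cases}
\varphi(w)&\text{if }\kappa=0,\\[4pt]
\dfrac{t(1-\xi^p)\,\varphi(w)+(1-t^2)\,\xi^\kappa\,\varphi(w+\kappa\one_\alpha-\kappa\one_\beta)}{1-t^2\xi^p}&\text{if }\kappa>0 .
\end{cases}
\end{equation}
This is the trigonometric $R$-matrix of $U_t(\widehat{\mathfrak{sl}}_p)$ in the principal gradation, with the second index shifted by $je$. Let
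\begin{equation}\label{twistor}
T_\beta=\Big(\lim_{\substack{N\to\infty\\ p\mid N}}\ \prod_{j=1}^NR^{(j)}_{1\beta}R^{(j)}_{2\beta}\cdots R^{(j)}_{\beta-1,\beta}\Big)\circ t^{-\sum_{\alpha<\beta}\{\bar e(w_\alpha-w_\beta)/p\}},
\end{equation}
where $j$ increases from left to right and the last factor is a multiplication operator. Modulo $q^{j/p}$, the operator $R^{(j)}_{\alpha\beta}$ is multiplication by $t^{1/p-\delta(\kappa)}$. The product of these multipliers over $p$ consecutive values of $j$ is $1$, so the limit exists $q$-adically.

\subsection{Modifications along $S$}
Let $\fp=0$ and $r\ge2$. The standard flag of a model may degenerate at $o$. We remove the degeneration by repeated elementary modifications along $S$.

Choose a coordinate $s$ on $\PP^1_\K$ with its pole at $S$. After multiplying $s$ by a power of $v$, we may assume that the conormal bundle of $S$ is the lattice $x^{-e}k[[x]]\,s^{-1}$. Put $\cV_j=\cO^{r-1}\oplus\cO(-jS)$, and trivialize its fibre at $S$ by $\mathbf e_1,\dots,\mathbf e_{r-1},s^{-j}\mathbf e_r$. We use the following groups:
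\begin{itemize}
\item $B_j$, the upper triangular automorphisms of $\cV_j$;
\item $A_j$, the maps $\mathbf e_r\mapsto\mathbf e_r+\sum_{\alpha<r}g_\alpha(s)\mathbf e_\alpha$ with $g_\alpha\in\K[s]$ and $\deg g_\alpha<j$;
\item $U^+$ and $U^-$ in $GL_r(\K)$, given by $\mathbf e_r\mapsto\mathbf e_r+\sum_{\alpha<r} g_\alpha\mathbf e_\alpha$ and by $\mathbf e_\alpha\mapsto\mathbf e_\alpha+g_\alpha\mathbf e_r$ for $\alpha<r$, respectively.
\end{itemize}
In the last two items the other basis vectors are fixed. These groups are powers of $\K$, and we normalize their Haar measures by $\vol\fo=1$. The group $A_j$ acts trivially on the fibre of $\cV_j$ at $S$. For $j\ge1$ it lies in $B_{j-1}$, and it acts on the fibre of $\cV_{j-1}$ through $A_j/A_{j-1}=U^+$.

Let $\E$ be a model of $\cO^r$. Put $\E'=\E\cap\cO^{r-1}$ and $\E_j=\E\cap\cV_j$, the intersections being taken in the generic fibre. Then $\E'$ is a model of $\cO^{r-1}$. Also $\E/\E'=I\E''$, where $\E''$ is a model of $\cO$ and $I$ is an ideal cosupported at $o$. We have
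\[
\E_j/\E'=(I:y'^j)\,\E''(-jS).
\]
Let $(x^{m_j})$ be the image of $(I:y'^j)$ in $k[[x]]$. The $m_j$ decrease to $0$, and their sum is $\dim k[[x,y']]/I$. Put $\kappa_j=m_{j-1}-m_j$ and
\[
n_j(\E)=n(\E')+n(\E'')+\frac1p\sum_{i>j}i\kappa_i .
\]
Then $n_0(\E)=n(\E)$ and $c(\E)=c(\E')+c(\E'')$. For $d\in\Z^r$ we write
\[
d'=d-e\one_r,\qquad a_\alpha=d_\alpha-d_r\quad(\alpha<r).
\]

\begin{lemma}\label{hecke}
The map $\E\mapsto\E_j$ is a bijection from the models of $\cO^r$ to the models of $\cV_j$, and the map $\E_{j-1}\mapsto\E_j$ commutes with $B_{j-1}$. One has $\E_{j-1}|_S\in U^+V_d$ if and only if $\E_j|_S\in U^-V_{d'}$. In that case the last entry of the type of $\E_j|_S$ is $d'_r-\kappa_j$.
\end{lemma}
\begin{proof}
The lattice $\E_{j-1}|_S$ is an extension of its projection $V''$ to the last coordinate by its intersection $V'$ with the first $r-1$ coordinates. The lattices with given $V'$ and $V''$ form one $U^+$-orbit. Now $\E_j=\ker(\E_{j-1}\to V'')$. Hence $\E_j$ is locally free along $S$, and there is an exact sequence
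\[
0\to x^{-e}V''\to\E_j|_S\to V'\to0 .
\]
The lattices that fit in this sequence form one $U^-$-orbit. The inverse construction is $\E_{j-1}(-S)=\ker(\E_j\to V')$, and it applies to any model of $\cV_j$. Equivariance is clear. Finally, the projection of $\E_j|_S$ to the last coordinate is $x^{m_j-je}\,\E''|_S$, which gives the last assertion.
\end{proof}

Fix a positive multiple $N$ of $p$, and put $Q=qt^{2r}$. For $0\le j\le N$ and a lattice $V$, let
\[
\Phi_j(V)=\sum\frac{Q^{n_j(\E)}\,t^{c(\E)^2}z^{c(\E)}}{\vol\Stab_{A_j}(\E_j)} ,
\]
where the sum runs over the $A_j$-orbits of models $\E_j$ with $\E_j|_S=V$ and $m_N=0$. The stabilizers are lattices in $A_j$. All coefficients are nonnegative, so sums and integrals may be rearranged freely. Their finiteness follows from the formulas below.

The quantities $n_j$, $c$ and $m_N$ are $B_j$-invariant. Every upper unitriangular matrix acting on the fibre at $S$ lifts to an element of $B_j$ which normalizes $A_j$ and preserves its measure. So $\Phi_j(V)$ depends only on the type $d$ of $V$, and we also write it as $\Phi_j(d)$.

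\begin{lemma}\label{rec}
For $1\le j\le N$,
\begin{equation}\label{step}
\Phi_{j-1}(d)=L^{-\sum_\alpha\left(\lceil a_\alpha/p\rceil+\lfloor(a_\alpha+e)/p\rfloor\right)}\int_{U^-}Q^{j\kappa(g)/p}\,\Phi_j(gV_{d'})\,dg,
\end{equation}
where $d'_r-\kappa(g)$ is the last entry of the type of $gV_{d'}$. Moreover
\begin{equation}\label{end}
\Phi_N(w-Ne\one_r)=L^{\sum_{\alpha<r}\sum_{i=0}^{N-1}\lceil(w_\alpha-w_r+ie)/p\rceil}\sum_{\E',\E''}L^{\langle\E'',\E'\rangle}Q^{n(\E')+n(\E'')}t^{c^2}z^c .
\end{equation}
Here $\E'$ and $\E''$ run over the models of $\cO^{r-1}$ and $\cO$ with lattices $V_{(w_1,\dots,w_{r-1})}$ and $V_{w_r}$, and $c=c(\E')+c(\E'')$.
\end{lemma}
\begin{proof}
Consider the $A_j$-orbits of models with $\E_{j-1}|_S\in U^+V_d$ and $m_N=0$. We sum $Q^{n_{j-1}}t^{c^2}z^c/\vol\Stab_{A_j}$ over them in two ways.

Let $C=\Stab_{U^+}V_d$. An orbit whose stabilizer has image $C'\subset C$ contains $[C:C']$ orbits of $A_{j-1}$ with lattice exactly $V_d$. For these, $\vol\Stab_{A_j}=\vol C'\cdot\vol\Stab_{A_{j-1}}$. So the sum is $\Phi_{j-1}(d)/\vol C$.

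By Lemma \ref{hecke} and the relation $n_{j-1}=n_j+j\kappa_j/p$, the sum is also $\sum_{V\in U^-V_{d'}}Q^{j\kappa_j/p}\Phi_j(V)$. This equals the integral in \eqref{step} divided by $\vol\Stab_{U^-}V_{d'}$. Since
\[
\vol C=L^{-\sum\lceil a_\alpha/p\rceil},\qquad\vol\Stab_{U^-}V_{d'}=L^{\sum\lfloor(a_\alpha+e)/p\rfloor},
\]
we obtain \eqref{step}.

If $m_N=0$, then $\E_N$ is an extension of $\E''(-NS)$ by $\E'$. The condition that its lattice be diagonal provides a splitting along $S$. Extensions with a splitting along $S$ are classified by $\Ext^1(\E'',\E'((N-1)S))$, and their automorphism group is $\Hom(\E'',\E'((N-1)S))$. On the generic fibre the splitting extends, because $H^1(\PP^1,\cO(N-1))=0$, and its extensions form an $A_N$-torsor. Hence the pair $(\E',\E'')$ contributes with the factor $\rho_{N-1}$, where
\[
\rho_i=\frac{|\Ext^1(\E'',\E'(iS))|}{\vol\Hom(\E'',\E'(iS))},\qquad\rho_{-1}=L^{\langle\E'',\E'\rangle}.
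\]
Apply $\Hom(\E'',-)$ to $0\to\E'((i-1)S)\to\E'(iS)\to\E'(iS)|_S\to0$. As $\Ext^1(\E'',\E'(iS)|_S)=0$, we get
\[
\rho_{i-1}/\rho_i=\vol\Hom(\E'',\E'(iS)|_S)=L^{-\sum_{\alpha<r}\lceil(w_\alpha-w_r+ie)/p\rceil}.
\]
This proves \eqref{end}.
\end{proof}

\subsection{Evaluation of the integral}
On functions on $\Z^r$ define
\[
(\bar R_\alpha(\xi)\varphi)(d)=t^{1-\delta(a_\alpha)}\varphi(d)+(1-t^2)\sum_{\substack{\kappa>0\\ \kappa\equiv-a_\alpha\ (p)}}\xi^\kappa\,\varphi(d+\kappa\one_\alpha-\kappa\one_r).
\]
We rescale $\Phi_j$ to $\varphi_j=t^{\gamma_j}\Phi_j$, where
\[
\gamma_j(d)=\sum_{\alpha,\beta}h(d_\alpha-d_\beta)-\sum_{\alpha<\beta}\Big\{\frac{d_\beta-d_\alpha}p\Big\}+\frac{2j}p\sum_{\alpha<r}a_\alpha .
\]

\begin{lemma}\label{Rform}
With $\xi_\alpha=(q^jt^{2\alpha-2r})^{1/p}$, one has
\[
\varphi_{j-1}(d)=t^{-2(r-1)je/p}\,\big(\bar R_1(\xi_1)\cdots\bar R_{r-1}(\xi_{r-1})\varphi_j\big)(d').
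\]
\end{lemma}
\begin{proof}
Let $\prec_\alpha$ be the ordering $1,\dots,\alpha-1,r,\alpha,\dots,r-1$, so that $\prec_r$ is the usual one. Integration over the root subgroup $\mathbf e_\alpha\mapsto\mathbf e_\alpha+g\mathbf e_r$ takes functions invariant under the unitriangular group of $\prec_{\alpha+1}$ to functions invariant under that of $\prec_\alpha$. Such functions are determined by their values on the $V_d$. So the integral in \eqref{step} equals $(J_1\cdots J_{r-1}\Phi_j)(d')$, where $J_\alpha$ is the integral over one root subgroup, with a decrease of $d_r$ by $\kappa$ weighted by $Q^{j\kappa/p}$.

The elements $g$ that fix $V_d$ have measure $L^{\lfloor a_\alpha/p\rfloor}$. Any other $g$ has $x$-adic valuation $-a_\alpha-\kappa$, with $\kappa>0$ and $\kappa\equiv-a_\alpha$. For given $\kappa$ these elements have measure $(1-L^{-1})L^{(a_\alpha+\kappa)/p}$, and they produce a lattice of type $d+\kappa\one_\alpha-\kappa\one_r$ for the ordering $\prec_{\alpha+1}$. Writing $\eta(a)=a/p-\sigma(a)$, we find
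\[
J_\alpha=t^{-\eta(a_\alpha)}\,\bar R_\alpha(Q^{j/p})\,t^{-\eta(a_\alpha)} .
\]

The shifts occurring in $\bar R_\alpha$ preserve $d_\alpha+d_r$ and interchange the residues of $d_\alpha$ and $d_r$. Put $G_\alpha(d)=\sum_{\beta\prec_\alpha\beta'}\eta(d_\beta-d_{\beta'})$. The function $G_\alpha+\eta(a_\alpha)=G_{\alpha+1}-\eta(a_\alpha)$ is invariant under these shifts. Hence $J_\alpha=t^{G_\alpha}\bar R_\alpha(Q^{j/p})t^{-G_{\alpha+1}}$, and
\[
J_1\cdots J_{r-1}\Phi_j=t^{G_1}\,\bar R_1(Q^{j/p})\cdots\bar R_{r-1}(Q^{j/p})\,t^{-G_r-\gamma_j}\varphi_j .
\]

The function $G_r+\gamma_j$ is the sum of a symmetric function of the residues of the $d_\beta$, which commutes with all $\bar R_\alpha$, and of the linear function
\[
\frac1p\Big(\sum_{\beta<\beta'}(d_\beta-d_{\beta'})+2j\sum_{\beta<r}a_\beta\Big).
\]
The latter increases by $2\kappa(r-\alpha+jr)/p$ under the shift by $\kappa(\one_\alpha-\one_r)$. Moving $t^{-G_r-\gamma_j}$ to the left therefore replaces $Q^{j/p}$ by $\xi_\alpha$ in $\bar R_\alpha$.

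It remains to compute the exponent of $t$ in front, namely
\[
\gamma_{j-1}(d)-\gamma_j(d')+G_1(d')-G_r(d')+2\sum_{\alpha<r}\big(\lceil a_\alpha/p\rceil+\lfloor(a_\alpha+e)/p\rfloor\big).
\]
It is a sum over $\alpha<r$. With $a=a_\alpha$ and $a'=a+e$, each summand consists of the following four parts, the first of which is evaluated by \eqref{hid}:
\begin{align*}
h(a)-h(a')+h(-a)-h(-a')&=\sigma(a)+\sigma(a')+\tfrac12(\delta(a)-\delta(a')),\\
\{-a'/p\}-\{-a/p\}&=\sigma(a)-\sigma(a')+\tfrac12(\delta(a)-\delta(a')),\\
2\lceil a/p\rceil+2(j-1)a/p-2ja'/p&=-2\sigma(a)+1-\delta(a)-2je/p,\\
2\lfloor a'/p\rfloor-2\eta(a')&=\delta(a')-1 .
\end{align*}
They add up to $-2je/p$.
\end{proof}

\subsection{The product formula}
A superscript $[m]$ denotes the substitution $z^c\mapsto t^{mK\cdot c}z^c$. The tensor product below is the function of $w$ obtained by evaluating the first factor at $(w_1,\dots,w_{r-1})$ and the second at $w_r$.

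\begin{prop}\label{local}
For $r\ge2$,
\[
Z_{r,0}=\prod_{j\ge1}\frac{1-q^j}{1-t^{2-2r}q^j}\cdot T_r\big(Z_{r-1,0}^{[-1]}\otimes Z_{1,0}^{[r-1]}\big).
\]
For $\fp\ne0$ the same formula holds without $T_r$, and with $(q,t)$ replaced by $(q^{\deg\fp},t^{\deg\fp})$ in the infinite product.
\end{prop}
\begin{proof}
By \eqref{RR}, $\varphi_0(w)$ is the part of $Z_{r,0}(w)$ that comes from the models with $m_N=0$. So it tends to $Z_{r,0}(w)$ as $N\to\infty$.

To compute $\varphi_N$, put $u_\alpha=w_\alpha-w_r$. By \eqref{RR} and \eqref{hid},
\[
\langle\E',\E''\rangle-\langle\E'',\E'\rangle=K\cdot\big((r-1)c(\E'')-c(\E')\big)-\sum_{\alpha<r}\big(\sigma(u_\alpha)+\sigma(\bar eu_\alpha)\big).
\]
We also have $\{-u/p\}+\sigma(u)+\sigma(\bar eu)=\{\bar eu/p\}$ and, since $p\mid N$,
\[
2\sum_{i=0}^{N-1}\lceil(u+ie)/p\rceil=\frac Np\big(2u+e(N-1)+p-1\big).
\]
Substitute these in \eqref{end}, and apply \eqref{RR} to $\E'\oplus\E''$. The result is
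\[
\varphi_N(w-Ne\one_r)=t^{(r-1)N(e(N+1)+1-p)/p}\;t^{-\sum_\alpha\{\bar eu_\alpha/p\}}\,\big(Z_{r-1,0}^{[-1]}\otimes Z_{1,0}^{[r-1]}\big)(w).
\]
This is periodic modulo $p$, hence so are all the $\varphi_j$.

Now apply Lemma \ref{Rform} for $j=N,\dots,1$, regarding $\varphi_j$ as a function of $w=d+je\one_r$. The constant powers of $t$ multiply to $t^{(r-1)N(1/p-1)}$, that is, to one factor $t^{1/p-1}$ for each $\bar R_\alpha$. On periodic functions the sums over $\kappa$ are geometric series, and at the $j$-th step they give
\[
t^{\frac1p-1}\bar R_\alpha(\xi_\alpha)=\frac{1-t^2\xi_\alpha^p}{1-\xi_\alpha^p}\,R^{(j)}_{\alpha r}.
\]
The product of these scalars over $\alpha<r$ telescopes to $(1-q^j)/(1-t^{2-2r}q^j)$. Letting $N\to\infty$ proves the first formula.

For $\fp\ne0$ the same argument applies over the residue field of $\fp$, with $(p,e)$ replaced by $(1,0)$. In that case $T_r=1$.
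\end{proof}

For $1\le\alpha\le r$ and $a\in\Z/p$ put
\[
\theta_\alpha(a)=\sum_{c\in\Lambda,\ w(c)=a}q^{-c^2/2}\;t^{(2\alpha-r-1)K\cdot c}\,z^c .
\]

\begin{thm}\label{main}
For every ALE pair, every $r\ge1$ and every $w\in(\Z/p)^r$,
\begin{multline*}
\sum_{c,n}t^{-\dim\M(w,c,n)}\,\tilde P_t(\M(w,c,n))\,q^nz^c\\
=\frac{t^{\sum_{\alpha<\beta}\{(w_\beta-w_\alpha)/p\}}}{\prod_{j\ge1}\prod_{\alpha=1}^r(1-t^{-2\alpha}q^j)(1-q^j)^b}\;\big(T_rT_{r-1}\cdots T_2(\theta_1\otimes\dots\otimes\theta_r)\big)(w),
\end{multline*}
where the $T_\beta$ are the products of $R$-matrices defined by \eqref{Rmat} and \eqref{twistor}.
\end{thm}
\begin{proof}
Insert Proposition \ref{local} in \eqref{euler}. The zeta function of $\A^1$ is $1/(1-Lq)$, so
\[
Z_r=\prod_{j\ge1}\frac{1-t^{-2}q^j}{1-t^{-2r}q^j}\cdot T_r\big(Z_{r-1}^{[-1]}\otimes Z_1^{[r-1]}\big).
\]

A framed sheaf of rank one is a line bundle tensored with the ideal of a finite subscheme of $X$. The minimal resolution of the coarse space of $\cY$ is an iterated blowup of $\A^1\times\PP^1$. The surface $X$ is the complement in it of a section and of the exceptional chain over $o$. Hence $|X(k)|=L^2+bL$, and G\"ottsche's formula for Hilbert schemes \cite{Go} gives
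\[
Z_1(a)=\prod_{j\ge1}\frac1{(1-t^{-2}q^j)(1-q^j)^b}\sum_{w(c)=a}q^{-c^2/2}z^c .
\]

Induction on $r$ now gives the stated formula for the numbers of points. The $\alpha$-th theta function receives the total shift $(\alpha-1)-(r-\alpha)=2\alpha-r-1$.

The formula does not depend on $k$ except through $L$, and \eqref{step} and \eqref{end} involve only integral powers of $L$. Thus $|\M(w,c,n)(k)|$ is a Laurent polynomial in $L$. Since it takes integer values for all finite extensions of $k$, it is a polynomial. Katz's theorem completes the proof.
\end{proof}

At $t=1$ all the $T_\beta$ are the identity, and we get the following.

\begin{corol}\label{chi}
The Euler characteristics are given by
\[
\sum_{c,n}\chi(\M(w,c,n))\,q^nz^c=\prod_{j\ge1}(1-q^j)^{-r(b+1)}\prod_\alpha\theta_\alpha(w_\alpha)\big|_{t=1}.
\]
\end{corol}

\section{Purity}\label{pure}

Let $\ell$ be the number of exceptional curves in the minimal resolution of $\C^2/\Gamma$. We call $X$ \emph{minimal} if it contains no complete $(-1)$-curve; then $K$ has nonnegative degree on all complete curves in $X$. Contracting $(-1)$-curves in $X$ leads to a minimal surface $X_{\min}$, which again belongs to an ALE pair.

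\subsection{Degeneration to the cone}
We use Pinkham's degeneration, as in \cite{HRS}, together with the birational method of \cite{KSB}. Let $\mathcal R=\bigoplus_{m\ge0}H^0(\cX,\cO(m\cD))$, and let $u\in\mathcal R_1$ be the equation of $\cD$. By induction $H^1(\cO(m\cD))=0$ for $m\ge-1$, so $\mathcal R/(u)=\C[x,y]^\Gamma$.

Let $W^\circ$ be the complement of the zero section in the total space of $\cO(-\cD)$. It is a smooth variety with a $\C^*$-action, in which $\{u\ne0\}=X\times\C^*$ and $\{u=0\}=(\C^2\setminus0)/\Gamma$. It is projective and birational over the complement of the vertex in $\Spec\mathcal R$.

Let $W\to\Spec\mathcal R$ be an equivariant projective birational extension of this morphism, with $W$ normal and with fibre $Z$ over the vertex. We compactify $u\colon W\to\C$ to the proper family
\[
\tau\colon\cW=\big[\{(\omega,u',\tau)\in W\times\C^2:\ u(\omega)=\tau u',\ (\omega,u')\notin Z\times0\}\big/\C^*\big]\longrightarrow\C ,
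\]
where $\C^*$ acts on $\omega$ and $u'$. Then $\{u'\ne0\}=W$ and $\{u'=0\}=\cD\times\C$. The fibres over $\tau\neq0$ are copies of $\cX$. We write $\cX_0=X_0\cup\cD$ for the central fibre.

\begin{lemma}\label{simres}
One has $b(X_{\min})\le\ell$. If equality holds, $W$ can be chosen so that $\tau$ is smooth and $X_0$ is a resolution of $\C^2/\Gamma$.
\end{lemma}
\begin{proof}
Suppose first that $X$ is minimal. Start from a smooth $W$ such that $X_0$ has simple normal crossings, and run the $(K_W+X_0^{\rm red})$-minimal model program over $\Spec\mathcal R$ \cite{KM}. It is equivariant because $\C^*$ is connected, and it does not change $W^\circ$ because $X$ is minimal. We obtain a $\Q$-factorial dlt pair $(W,X_0^{\rm red})$ with $K_W+X_0^{\rm red}$ relatively nef.

Let $H$ be the closure of $(\C^2\setminus0)/\Gamma$ in $X_0$. It is normal, and $K_H+\operatorname{Diff}$ is nef over $\C^2/\Gamma$. As $\C^2/\Gamma$ is log terminal, the negativity lemma shows that all coefficients of the different are less than $1$. So $H$ meets no other component of the connected fibre $X_0$. Thus $X_0=H$ is a normal Cartier divisor, and $K_{X_0}$ is nef over $\C^2/\Gamma$.

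Let $\cX_1$ be the ALE compactification of the minimal resolution $X_1$ of $\C^2/\Gamma$. By Noether's formula on a resolution of the coarse space, $K^2+b$ is the same for all ALE pairs with group $\Gamma$. Since $K^2$ is constant in the family $\cW$, we get $K_{\cX_0}^2-K_{\cX_1}^2=\ell-b$.

The minimal resolution of $\cX_0$ dominates $\cX_1$. Let $K'$ be its canonical divisor, and let $K_0$, $K_1$ be the pullbacks of $K_{\cX_0}$, $K_{\cX_1}$. Both $K_0-K'$ and $K'-K_1$ are effective and supported over the origin. Their sum $E$ satisfies
\[
\ell-b=E\cdot K_0+E\cdot K_1 ,
\]
and both terms are nonnegative. So $b\le\ell$. If $b=\ell$, both terms vanish. Then $E^2=0$, whence $E=0$, and $X_0$ is dominated by $X_1$.

We claim that $X_0$ contains at least $b$ complete curves. As $W$ is $\Q$-factorial, a multiple of any $c\in\Lambda$ extends to a line bundle on $\cW$ of degree zero on $\cD$. If this bundle has degree zero on all complete curves of $X_0$, it is numerically trivial on $\cX_0$. Then $c^2=0$ and $c$ is torsion, which proves the claim. So $b=\ell$ forces $X_0=X_1$, and $\tau$ is smooth.

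To pass from a surface to its blowup at a point, blow up $W$ along the closure of the $\C^*$-orbit of that point. This closure is a section of $u$, so smoothness is preserved.
\end{proof}

\subsection{The criterion}

\begin{thm}\label{purity}
For an ALE pair the following are equivalent.
\begin{enumerate}
\item $b(X_{\min})=\ell$.
\item Every $\M(w,c,n)$ has pure rational cohomology, concentrated in even degrees.
\item Theorem \ref{main} holds, for all $r$ and $w$, with $P_t$ in place of $\tilde P_t$.
\item Every nonempty moduli space of rank two has nonzero Euler characteristic.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem \ref{main}, $\tilde P_t$ is a polynomial in $t^2$, and $\tilde P_1=\chi$. Hence (2)$\Rightarrow$(3)$\Rightarrow$(4), and in (2) it is enough to prove purity.

\smallskip
(1)$\Rightarrow$(2). We use \cite[Corollary 1.3.3]{HRV}, which says the following. Let a smooth quasi-projective variety carry a $\C^*$-action with proper fixed locus, such that every point has a limit as $\lambda\to0$. If it maps smoothly and equivariantly onto $\C$, with positive weight, then all fibres have pure cohomology.

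Take $\cW$ as in Lemma \ref{simres}. The ruling of Section \ref{moduli} exists in this family, by cohomology and base change. So the relative moduli space $\M\to\C$ of framed sheaves with given $w$ and $n$ is smooth over $\C$ and quasi-projective, by the proof of Proposition \ref{RRprop}. The action $\lambda\cdot(\omega,u',\tau)=(\omega,\lambda^{-1}u',\lambda\tau)$ on $\cW$ is trivial on the first factor of $\cD\times\C$. It therefore lifts to $\M$.

We need an extension property. Consider a smooth family of surfaces over a discrete valuation ring with uniformizer $\pi$. Let $\iota$ be the inclusion of the complement of a closed subset of dimension at most one in the special fibre. Let $\mathcal G$ be a flat family of torsion-free sheaves on that complement. Then $\iota_*\mathcal G$ is coherent, because the removed set has codimension at least two, and it is flat. Its special fibre embeds in $\iota_*(\mathcal G/\pi\mathcal G)$, so it is torsion-free.

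Let $\E$ be a framed sheaf on $\cW_\tau$. The isomorphisms $\cW_{\lambda\tau}\to\cW_\tau$ given by $(\omega,u')\mapsto(\omega,\lambda u')$ extend to $\lambda=0$ away from $Z$. There they give the projection $\cX_0\setminus Z\to\cD$. Pull $\E$ back along these maps and extend across $Z$. This produces $\lim_{\lambda\to0}\lambda\cdot\E$, and shows that on $\cX_0\setminus Z$ the limit is the pullback of the framing bundle.

A fixed point of $\M$, over any extension field, equals its own limit, so it has this form. If it is defined over the fraction field of a discrete valuation ring, it extends over that ring away from $Z$, and hence everywhere by the extension property. Thus the fixed locus is proper. The quoted result now applies to each component of $\M$ that meets the fibre over $1$.

\smallskip
(4)$\Rightarrow$(1). By Lemma \ref{simres} it is enough to show $b(X_{\min})\ge\ell$, and we may assume $p>1$.

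Let $j,\kappa>0$ with $\kappa\equiv je\pmod p$. Take $r=2$ in Lemma \ref{rec}, and consider the term with $\E'=\E''=\cO$, $\kappa_j=\kappa$, and all other $\kappa_i$ zero. By the description of $J_1$ in the proof of Lemma \ref{Rform}, this term is positive for $w=(-\kappa,\kappa)$. Hence $\M((-\kappa,\kappa),0,j\kappa/p)$ is nonempty. Condition (4) and Corollary \ref{chi} then give
\begin{equation}\label{short}
\text{a class $c\in\Lambda$ with $w(c)=\kappa$ and $-c^2\le j\kappa/p$.}
\end{equation}
This property survives the contraction of $(-1)$-curves, so we may assume that $X$ is minimal.

We now use a lattice embedding of the kind studied in \cite{Lis}. Let $Y$ be the minimal resolution of the coarse space of $\cY$. Its exceptional curves form a chain $C_1,\dots,C_l$, where $C_1$ meets $S$. The numbers $b_i=-C_i^2$ are given by the Hirzebruch--Jung continued fraction $p/(p-e)=[b_1,\dots,b_l]$. By \cite{Ri}, $\ell=1+\sum_i(b_i-2)$.

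Contract, in each fibre of $Y\to\A^1$, all components except the one meeting $S$. The total transforms $E_1,\dots,E_m$ of the exceptional curves form a basis of the vertical divisor classes, with $E_i\cdot E_{i'}=-\delta_{ii'}$. We have $\Lambda=\Z^m/\langle C_1,\dots,C_l\rangle$, so $b=m-l$. The form on $\Lambda$ is obtained by projecting orthogonally to the $C_i$. All coefficients of the $C_i$ in this basis lie in $\{0,\pm1\}$. The class $C_1$ has no positive coefficient, and every other $C_i$ has exactly one.

Let $\mu_i$ and $\nu_i$ be the solutions of $x_{i-1}+x_{i+1}=b_ix_i$ with $(\mu_0,\mu_1)=(0,1)$ and $(\nu_0,\nu_1)=(p,p-e)$. The toric description of the resolution gives the following facts:
\begin{itemize}
\item $\mu_i$ increases, $\nu_i$ decreases, $\nu_i\equiv-e\mu_i$, and $\mu_i\nu_{i-1}-\mu_{i-1}\nu_i=p$;
\item the inverse of the matrix $(-C_i\cdot C_{i'})$ has entries $\mu_i\nu_{i'}/p$ for $i\le i'$;
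\item a vertical class $G$ has holonomy $-\sum_i\nu_i\,G\cdot C_i$, and this residue determines the vector $(G\cdot C_i)_i$ up to adding a combination of the $C_i$ to $G$.
\end{itemize}

For $2\le i\le l$, apply \eqref{short} with $j=\mu_i-\mu_{i-1}$ and $\kappa=\nu_{i-1}-\nu_i$. The class $c$ has a lift $G_i\in\Z^m$ with $G_i\cdot C_{i-1}=-1$ and $G_i\cdot C_i=1$, orthogonal to the rest of the chain. It satisfies
\[
-G_i^2=-c^2+\frac{\mu_{i-1}\nu_{i-1}-2\mu_{i-1}\nu_i+\mu_i\nu_i}p=-c^2+1-\frac{j\kappa}p\le1 .
\]
So $\pm G_i$ is a basis vector. It occurs only in $C_{i-1}$ and $C_i$, and with opposite signs. By induction on $i$, starting from the fact that $C_1$ has no positive coefficient, it is the vector with positive coefficient in $C_i$.

These $l-1$ vectors already account for all intersection numbers between distinct curves of the chain. The other basis vectors occur only with coefficient $-1$, so each of them occurs in at most one $C_i$. Since $C_i$ has $b_i$ nonzero coefficients, we get $m\ge\sum b_i-(l-1)$. Therefore $b=m-l\ge\ell$.
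\end{proof}

\section{Some comparisons and consequences}\label{checks}

\subsection{Stacky Hirzebruch surfaces}
Every resolution of $\C^2/\Gamma$ satisfies condition (1) of Theorem \ref{purity}. For the total space of $\cO_{\PP^1}(-p)$, with zero section $C$, we have $e\equiv1$, $b=1$ and $\Lambda=\Z\cdot C/p$. Writing $z^m$ for $z^{mC/p}$,
\[
\theta_\alpha(a)=\sum_{m\equiv a\ (p)}q^{m^2/2p}\;t^{(2\alpha-r-1)(p-2)m/p}\,z^m .
\]
With these functions, Theorem \ref{main} gives the true Poincar\'e polynomials for integral and fractional first Chern classes. It provides, with matrix factors, the factorization suggested in \cite{BPT}. The spaces of framed sheaves on $\mathbb F_p$ itself are those with $w=0$. For $c=kC$, our $n$ is the discriminant used in \cite{BPT} plus $pk^2/2r$. Summing Corollary \ref{chi} over $w$ recovers the generating function of Euler characteristics given there.

As a check, take $p=3$, $r=2$, $w=0$, $c=C$ and $n=3/2$. The diagonal part of $T_2$ contributes $t+t^{-1}$. The off-diagonal entries of $R^{(1)}_{12}$ and $R^{(2)}_{12}$ contribute $(1-t^2)t^{-3}$ and $(1-t^2)t^{-1}$. The total is $t^{-3}(1+t^2)$. This agrees with the description of the moduli space as a vector bundle of rank two on $\PP^1$ \cite[\S3.4]{BPT}.

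\subsection{The cases $p=1$ and $p=2$}
For $p=1$ all $T_\beta$ equal $1$, and we recover the product formulas of \cite{NY} for the plane and its blowup. For $p=r=2$ the $R$-matrices commute. Diagonalizing them gives
\[
Z_2(0,0)\pm Z_2(1,1)=\frac{\theta_1(0)\theta_2(0)\pm\theta_1(1)\theta_2(1)}{\prod_{j\ge1}(1-t^{-2}q^j)(1-t^{-4}q^j)(1-q^j)^{2b}}\prod_{j\ \mathrm{odd}}\frac{1\pm t^{-2}q^{j/2}}{1\pm q^{j/2}} .
\]
This explains why a scalar product formula appears when integral and half-integral classes are combined, as in \cite{Sa}.

\subsection{Rational framing curves}

\begin{corol}
Let $D$ be a smooth rational curve with $D^2=p>0$ on a smooth projective surface $\Sigma$. Assume that $(\Sigma,D)$ is not obtained from a conic in $\PP^2$ by a (possibly empty) sequence of blowups away from the conic. Then Theorem \ref{main}, with $e\equiv1$, gives the Poincar\'e polynomials of all moduli spaces of framed sheaves on the $p$-th root stack of $(\Sigma,D)$. For $w=0$ these are the moduli spaces of sheaves on $\Sigma$ trivialized along $D$.
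\end{corol}
\begin{proof}
Here $\ell=0$ if $p=1$, and $\ell=1$ otherwise. So condition (1) of Theorem \ref{purity} can fail only if $p>1$ and contractions away from $D$ lead to a surface of Picard number one. This surface is rational, by the ruling of Section \ref{moduli}, so it is $\PP^2$. Then $D$ is a conic.
\end{proof}

For the conic itself, $p=4$ and $\Lambda=\Z/2$. The theta functions take the values $1,0,z,0$ at $a=0,1,2,3$. For $w=(1,3)$ the lowest term in Theorem \ref{main} comes from the off-diagonal entry of $R^{(1)}_{12}$, and equals $t^{-1}(1-t^2)q^{1/4}$. So $\M((1,3),0,\frac14)$ is a smooth curve with $L-1$ points, that is, $\C^*$. It is an example of the odd cohomology predicted by Theorem \ref{purity}.

\end{document}
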